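\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb}
\usepackage{fullpage}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\fr}{{\mathfrak r}}
\newcommand{\fn}{{\mathfrak n}}
\newcommand{\ff}{{\mathfrak f}}
\newcommand{\ovl}{\overline}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\IM}{Im}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\PGL}{PGL}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{exmp}[equation]{Example}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

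\title{Cocharacter-closure and the unipotent radical}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a smooth affine group over an arbitrary field $k$ and let $S$ be a
$k$-torus of $G$. We determine exactly when Levi ascent and Galois ascent hold
for cocharacter-closed orbits of $S$-fixed points in affine $G$-varieties.
In each case the answer is a linear condition on the weights of the
$k$-unipotent radical. As a consequence there is an integer $d(G)$, which is zero
for pseudo-reductive groups, such that Galois ascent holds if and only if
$d(G)=0$, and Levi ascent holds for all tori if and only if $d(G)\leq 1$.
Descent holds for every group.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Let $k$ be a field with separable closure $k_s$. Suppose a smooth affine
$k$-group $G$ acts on an affine $k$-variety $V$, and let $v\in V$. The orbit
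$G(k)\cdot v$ is \emph{cocharacter-closed over $k$} if it contains
$\lim_{a\to0}\lambda(a)\cdot v$ for every $k$-defined cocharacter $\lambda$ of
$G$ such that this limit exists. One would like to test this property after a
separable extension of $k$, or after replacing $G$ by the centralizer $L$ of a
$k$-torus $S$ that fixes $v$. We speak of \emph{ascent} when the property passes
to the larger field or group, and of \emph{descent} when it passes to the smaller
one.

For reductive $G$, Bate, Herpel, Martin and R\"ohrle obtained three conclusions
in \cite[Thm.~1.1]{BHMR:buildings}. If $v\in V(k)$ and $G(k_s)\cdot v$ is not
cocharacter-closed, then a $k$-defined cocharacter of $L$ detects this; Galois
ascent and descent hold; and Levi ascent and descent hold. They assume that the
cocharacters destabilizing $v$ form a subcomplex of the spherical building, which
lets them use Tits' Centre Conjecture. This hypothesis can be traded for
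conditions on the stabilizer of $v$ or on the simple factors of $G$
(\cite[Thm.~1.3]{BHMR:buildings}, \cite[Thm.~5.7]{BHMR:cochars}), and Levi ascent
is known for split $S$ \cite[Thm.~5.4]{BHMR:cochars}. Over perfect fields, Galois
ascent goes back to Kempf \cite{kempf}. Rationality questions for orbits of
non-reductive groups were studied by Birkes \cite{birkes}. More recently, Bate,
Martin and R\"ohrle \cite{edifices} attached a building-like space to an
arbitrary smooth connected affine group, with geometric invariant theory as one
motivation. They point out a basic difficulty: two points of this space need not
lie in a common apartment.

In this paper we allow $G$ to be any smooth affine group, we put no condition on
the destabilizing locus or the stabilizer, and we find necessary and sufficient
conditions for each of the three conclusions. Let $R=R_{u,k}(G)$ be the largest
smooth connected unipotent normal $k$-subgroup of $G$, and let $\fr=\Lie(R)$.
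Given a $k$-torus $S$ of $G$, set $L=C_G(S)$, let $S_d$ be the maximal split
subtorus of $S$, and let $A$ be a maximal $k$-split torus of $L$. Then
$S_d\subseteq A$.

\begin{defn}
\label{defn:control}
Let $\fn$ be an $L$-module over $k$. We say that $S$ \emph{controls} $\fn$ if
every sum of weights of $A$ on $\fn$ (repetitions allowed) that restricts to zero
on $S_d$ is itself zero.
\end{defn}

The choice of $A$ is immaterial, since all choices are $L(k)$-conjugate. Our
first main result settles the question of Levi ascent for each pair $(G,S)$.

\begin{thm}
\label{thm:levi}
Let $G$ be a smooth affine $k$-group, let $S$ be a $k$-torus of $G$ and set
$L=C_G(S)$. The following are equivalent.
\begin{itemize}
\item[(a)] For every affine $G$-variety $V$ over $k$ and every $v\in V(\ovl k)$
fixed by $S$, the orbit $G(k)\cdot v$ is cocharacter-closed over $k$ if and only
if $L(k)\cdot v$ is.
\item[(b)] $S$ controls $\fr/\fr^S$.
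\end{itemize}
\end{thm}

If the field is allowed to grow as well, then the criterion is the same with
$\fr$ in place of $\fr/\fr^S$.

\begin{thm}
\label{thm:galois}
Let $G$, $S$ and $L$ be as in Theorem~\ref{thm:levi} and let $k'/k$ be a
separable algebraic extension. Consider the following assertions, in which $V$
ranges over all affine $G$-varieties over $k$ and $v$ over all $S$-fixed points
of $V(k)$.
\begin{itemize}
\item[(a)] $G(k')\cdot v$ is cocharacter-closed over $k'$ if and only if
$L(k)\cdot v$ is cocharacter-closed over $k$.
\item[(b)] If $G(k_s)\cdot v$ is not cocharacter-closed over $k_s$, then $v$ has
a limit outside $G(k_s)\cdot v$ along some $k$-defined cocharacter of $L$.
\item[(c)] $S$ controls $\fr$.
\end{itemize}
Then {\rm (c)} $\Rightarrow$ {\rm (b)} $\Rightarrow$ {\rm (a)}. If $k'\neq k$,
then the three assertions are equivalent.
\end{thm}

These results lead to a classification of groups. Choose a maximal $k$-split
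torus of $G$ and a maximal $k$-torus $T$ containing it. Let $d(G)$ be the
dimension of the $\QQ$-span of those weights of $T_{k_s}$ on $\fr\otimes k_s$
that are nonzero on $T_d$. The conjugacy theorems for tori show that $d(G)$ does
not depend on the choices. We have $d(G)=0$ exactly when the $k$-split tori of
$G$ centralize $R$.

\begin{cor}
\label{cor:groups}
Let $G$ be a smooth affine $k$-group.
\begin{itemize}
\item[(i)] Let $k'/k$ be a separable algebraic extension with $k'\neq k$.
Galois ascent along $k'/k$ holds for all $k$-points of all affine $G$-varieties
if and only if $d(G)=0$.
\item[(ii)] Levi ascent holds for all $k$-tori $S$ of $G$ and all $S$-fixed
points of affine $G$-varieties if and only if $d(G)\leq1$.
\item[(iii)] If $d(G)=0$, in particular if $G^0$ is reductive or
pseudo-reductive, then all three conclusions of \cite[Thm.~1.1]{BHMR:buildings}
hold without the subcomplex hypothesis.
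\end{itemize}
\end{cor}

For the group of motions of a quadratic space, $d(G)$ is the Witt index
(Example~\ref{ex:motions}). Thus $d(G)$ can increase under separable extensions.
Even when $d(G)=0$, there can be $k_s$-cocharacters with no common apartment, so
the usual search for an optimal destabilizing cocharacter is not available in
$G$. We work instead in $G/R$, where we average a given cocharacter over the
Galois group and over $S$. The average depends on a parameter, and Brouwer's
fixed point theorem supplies a value of this parameter for which the average has
a suitable lift to $G$. We do not use the Centre Conjecture, and our results do
not settle its strong form \cite[Conj.~2.10]{stcc}.

Section~\ref{sec:prelims} contains background on cocharacters. In
Section~\ref{sec:weil} we separate $k_s$-orbits by means of a Weil restriction and
deduce that descent holds for all groups. The averaging is carried out in
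Section~\ref{sec:average}. In Section~\ref{sec:proofs} we construct the points
needed for the converse implications and prove the results above. We close with
examples and an application to complete reducibility.

\section{Notation and preliminaries}
\label{sec:prelims}

We write $\Gamma=\Gal(k_s/k)$. Groups are smooth and affine, and modules are
finite-dimensional. Statements made over $k$ will also be applied over $k_s$. We
use without comment that maximal $k$-split tori of a group $H$ are
$H(k)$-conjugate \cite[Thm.~C.2.3]{CGP}, and that maximal $k$-tori remain maximal
after field extension. Every affine $G$-variety has a closed equivariant
$k$-embedding in a $G$-module \cite[Lem.~1.1]{kempf}, so we always take $V$ to be
a module.

\subsection{Cocharacters and weights}

Let $Y_k(G)$ be the set of $k$-defined cocharacters of $G$, and let $Y_k(G,\QQ)$
be the set of \emph{$\QQ$-cocharacters} $\lambda/n$, where $\lambda\in Y_k(G)$
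and $n\geq1$. Commuting $\QQ$-cocharacters can be added. The pairing with a
character $\chi$ is written $\langle\lambda,\chi\rangle$.

Each $\lambda\in Y_{k_s}(G,\QQ)$ gives a grading
$W=\bigoplus_{a\in\QQ}W_{\lambda,a}$ of every $G$-module $W$ over $k_s$. For
$w\in W$, let $m_\lambda(w)$ be the least $a$ such that $w$ has a nonzero
component in $W_{\lambda,a}$, with $m_\lambda(0)=\infty$. The limit of $w$ along a
cocharacter $\lambda$ exists if and only if $m_\lambda(w)\geq0$, and it is zero
if and only if $m_\lambda(w)>0$. We have
$m_\lambda(w\otimes w')=m_\lambda(w)+m_\lambda(w')$.

We use the smooth subgroups $P_\lambda=L_\lambda\ltimes U_\lambda$ of
\cite[Sec.~2.1]{CGP}. Here $P_\lambda$ consists of the $g$ for which
$\lim_{a\to0}\lambda(a)g\lambda(a)^{-1}$ exists, $U_\lambda$ of those for which
the limit is $1$, and $L_\lambda$ is the centralizer of $\lambda$. For
$\QQ$-cocharacters one first clears denominators. If the ambient group is $H$ we
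write $P_\lambda(H)$, etc. The set $U_\lambda P_{-\lambda}$ is open in $G$
\cite[Prop.~2.1.8]{CGP}. The group $P_\lambda$ preserves each
$W_{\lambda,\geq a}$, and $U_\lambda$ acts trivially on
$W_{\lambda,\geq a}/W_{\lambda,>a}$.

Call $\lambda,\mu\in Y_{k_s}(G,\QQ)$ \emph{equivalent}, and write
$\lambda\sim\mu$, if $\mu$ is $P_\lambda(k_s)$-conjugate to $\lambda$. In this
case $P_\mu=P_\lambda$ and $m_\mu=m_\lambda$. The stabilizer in $G(k_s)$ of the
class of $\lambda$ is $P_\lambda(k_s)$, and $U_\lambda(k_s)$ acts simply
transitively on the class. The following facts are standard; cf.\
\cite[Sec.~2]{edifices}.

\begin{lem}
\label{lem:classes}
Let $\lambda\in Y_{k_s}(G,\QQ)$.
\begin{itemize}
\item[(i)] Equivalent $\QQ$-cocharacters that commute are equal. Each maximal
$k_s$-torus of $P_\lambda$ has exactly one $\QQ$-cocharacter equivalent to
$\lambda$.
\item[(ii)] If the class of $\lambda$ is $\Gamma$-stable and $S$ is a $k$-torus
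contained in $P_\lambda$, then this class meets $Y_k(C_G(S),\QQ)$.
\item[(iii)] If $H$ is a $k$-subgroup of $G$ and $\lambda,\mu\in Y_k(H,\QQ)$ are
equivalent in $G$, then $\mu=u\cdot\lambda$ for some $u\in U_\lambda(H)(k)$.
\end{itemize}
\end{lem}

\begin{proof}
(i). Equivalent $\QQ$-cocharacters have the same weight on each common
eigenvector in a faithful module. This gives the first assertion, and the second
follows from the conjugacy of maximal tori.

(ii). The group $P_\lambda$ is $\Gamma$-stable, hence $k$-defined. Apply (i) to a
maximal $k$-torus of $P_\lambda$ containing $S$. The representative we obtain is
unique, so it is fixed by $\Gamma$.

(iii). Since $\mu$ evaluates in $H\cap P_\mu=P_\lambda(H)$, part (i) for $H$
gives $u\in U_\lambda(H)(k_s)$ such that $u\cdot\lambda$ commutes with $\mu$.
Then $u\cdot\lambda=\mu$ by (i) for $G$. This determines $u$, so $u$ is fixed by
$\Gamma$.
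\end{proof}

\subsection{The pseudo-reductive quotient}
\label{subsec:quotient}

In this subsection $G$ is connected. Put $\ovl G=G/R$, and denote images in
$\ovl G$ by a bar. The group $\ovl G$ is pseudo-reductive. We need the following
results from \cite{CGP}.
\begin{itemize}
\item The formation of $R$ commutes with separable field extensions
(Prop.~1.1.9).
\item The centralizer of a torus in a pseudo-reductive group is pseudo-reductive
(Prop.~1.2.4).
\item If $H$ is pseudo-reductive and $x,y\in Y_k(H,\QQ)$, then
$P_x(H)\cap P_y(H)$ contains a maximal $k$-torus of $H$ (Props.~3.5.12
and~C.2.7).
\end{itemize}
By Lemma~\ref{lem:classes}(i), the last result implies that any two classes in a
pseudo-reductive group have representatives in a common maximal torus.

The groups $P_\lambda$, $L_\lambda$ and $L=C_G(S)$ map onto their counterparts in
$\ovl G$ with smooth connected unipotent kernels
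\cite[Prop.~2.1.8, Cor.~2.1.9]{CGP}. In particular $R_{u,k}(L)=R\cap L$. A
surjection with such a kernel is surjective on $k_s$-points. It is also
surjective on $k$-cocharacters, since a maximal $k$-torus in the preimage of a
torus maps isomorphically onto that torus.

For $\gamma\in Y_k(G,\QQ)$, set
\[
F_\gamma=R\cap U_{-\gamma}.
\]
This is a smooth connected group with Lie algebra $\fr_{\gamma,<0}$, and
multiplication $F_\gamma\times(R\cap P_\gamma)\to R$ is an isomorphism of
varieties \cite[Props.~2.1.8 and~2.1.12]{CGP}. We say that $\gamma$ is
\emph{compatible} with a cocharacter $\nu$ if $\nu$ is equivalent to a
cocharacter of $P_\gamma$. This depends only on the two classes.

\begin{lem}
\label{lem:lift}
\begin{itemize}
\item[(i)] Let $\nu\in Y_k(G)$ and $x\in Y_k(\ovl G,\QQ)$. Then there exists
$\gamma\in Y_k(G,\QQ)$ compatible with $\nu$ such that $\ovl\gamma\sim x$.
\item[(ii)] Let $\gamma,\gamma'\in Y_k(G,\QQ)$ with
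$\ovl{\gamma'}\sim\ovl\gamma$. Then $\gamma'\sim z\cdot\gamma$ for some
$z\in F_\gamma(k)$.
\end{itemize}
\end{lem}

\begin{proof}
(i). We may assume that $x$ evaluates in a maximal $k$-torus of $P_{\ovl\nu}$.
Lift it to $\gamma\in Y_k(P_\nu,\QQ)$. By Lemma~\ref{lem:classes}(i), $\nu$ is
equivalent to a cocharacter that commutes with $\gamma$.

(ii). Over $k_s$ we can replace $\gamma'$ by an equivalent $\QQ$-cocharacter with
image $\ovl\gamma$. Conjugacy of maximal tori in $R\IM(\gamma)$ then gives
$\gamma'=u\cdot\gamma$ with $u\in R(k_s)$. Write $u=zp$ with $z\in F_\gamma(k_s)$
and $p\in P_\gamma(k_s)$. Then $\gamma'\sim z\cdot\gamma$. As
$F_\gamma\cap P_\gamma=1$, this relation determines $z$, so $z$ is fixed by
$\Gamma$.
\end{proof}

\section{Weil restriction and descent}
\label{sec:weil}

Over an imperfect field, a limit of $v$ can leave $G(k_s)\cdot v$ while staying
in $G(\ovl k)\cdot v$. We remove this difficulty by passing to a \emph{smaller}
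field. The next lemma is in the spirit of Greenberg's theorem \cite{greenberg}.
When $[k:k^p]$ is finite, the Weil restrictions behind it are those that define
Kato's relative perfection; see \cite{BS}.

\begin{lem}
\label{lem:empty}
Let $X$ be an affine $k$-scheme of finite type with $X(k_s)=\emptyset$. Then
there is a subfield $k_0$ such that $k/k_0$ is finite and purely inseparable and
$X(k\otimes_{k_0}\ovl k)=\emptyset$. Here the tensor product is a $k$-algebra via
its first factor.
\end{lem}

\begin{proof}
If $k$ is perfect, take $k_0=k$. Otherwise let $p$ be the characteristic and let
$B$ be a $p$-basis of $k$. For a finite set $I\subseteq B$ and a power $q$ of
$p$, put $k_{I,q}=k^q(B\setminus I)$. The monomials in $I$ with all exponents less
than $q$ form a basis of $k$ over $k_{I,q}$. Hence
\[
\Lambda_{I,q}:=k\otimes_{k_{I,q}}\ovl k
=\ovl k[t_b\mid b\in I]/(t_b^q\mid b\in I),
\qquad t_b=b\otimes1-1\otimes b.
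\]
These $k$-algebras form an inverse system as $I$ and $q$ grow.

Suppose $X$ has a point in every $\Lambda_{I,q}$. We may replace $X$ by a minimal
closed subscheme with this property. It is non-empty and has no $k_s$-point, so
it is not geometrically reduced. Therefore $k[X]\otimes_kk^{1/p}$ is not reduced
\cite[Tag~030V]{stacks}, and it has a nonzero element whose $p$th power is zero.
This yields a finite set $J\subseteq B$ and a relation
\[
\sum_e b^ef_e^p=0,
\]
where $b^e$ runs over the monomials in $J$ with exponents less than $p$, and the
$f_e\in k[X]$ are not all zero.

Let $I\supseteq J$ and let $\phi\colon k[X]\to\Lambda_{I,pq}$ be a $k$-algebra
homomorphism. The $\ovl k$-subalgebra of $\Lambda_{I,pq}$ generated by the
$t_b^p$ contains all $p$th powers. The ring $\Lambda_{I,pq}$ is free over this
subalgebra, with basis the monomials in the $t_b$ with exponents less than $p$,
or equally the corresponding monomials in the $b\otimes1$. So $\phi(f_e)^p=0$ for
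all $e$, and this forces $\phi(f_e)\in(t_b^q\mid b\in I)$. Thus $\phi$ induces a
$\Lambda_{I,q}$-point of the proper closed subscheme defined by the $f_e$. The
pairs $(I,q)$ with $I\supseteq J$ are cofinal, so this contradicts minimality.
\end{proof}

\begin{rem}
\label{rem:weil}
Let $k/k_0$ be finite and purely inseparable, and let $k_{0,s}$ be the separable
closure of $k_0$. Then $k\otimes_{k_0}k_{0,s}=k_s$, and the two absolute Galois
groups coincide. The smooth affine $k_0$-group $G_0=\Res_{k/k_0}G$ acts linearly
on $V_0=\Res_{k/k_0}V$. We have
\[
G_0(k_0)=G(k),\qquad V_0(k_0)=V(k),\qquad Y_{k_0}(G_0)=Y_k(G),
\]
and likewise over the separable closures. These identifications respect gradings,
and hence limits. Moreover, $U_\lambda(G_0)=\Res_{k/k_0}U_\lambda$
\cite[Prop.~2.1.13]{CGP}.

A $k$-torus $S$ of $G$ descends uniquely to a $k_0$-torus $S_0$, which embeds in
$G_0$ by adjunction. This correspondence between tori respects weight
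decompositions and commutation (cf.\ \cite[Prop.~A.5.15]{CGP}). If $G$ is
connected then so is $G_0$, the group $\Res_{k/k_0}R$ is smooth, connected and
unipotent, and the quotient $\Res_{k/k_0}\ovl G$ is pseudo-reductive
\cite[Prop.~1.1.10, Sec.~A.5]{CGP}. So the Lie algebra of $R_{u,k_0}(G_0)$ is
$\fr$ regarded as a vector space over $k_0$. It follows that the control
conditions in Theorems~\ref{thm:levi} and~\ref{thm:galois} are the same for
$(G_0,S_0)$ as for $(G,S)$.
\end{rem}

\begin{lem}
\label{lem:separate}
Let $H$ be a $k$-subgroup of $G$, let $v\in V(k)$ and let
$v'\in V(k_s)\setminus H(k_s)\cdot v$. Then there is a subfield $k_0$ as above
such that $v'\notin(\Res_{k/k_0}H)(\ovl k)\cdot v$ in $V_0(\ovl k)$.
\end{lem}

\begin{proof}
The Galois orbit of $v'$ defines a finite closed $k$-subscheme of $V$. Its
preimage $X$ under the orbit map $H\to V$ has no $k_s$-point, because
$H(k_s)\cdot v$ is $\Gamma$-stable. Apply Lemma~\ref{lem:empty} to $X$.
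\end{proof}

We can now prove descent. For reductive groups over perfect fields, the next
result follows from \cite[Thms.~3.1 and~3.3]{GIT} and the corresponding statement
for Levi subgroups in \cite[Sec.~2]{BHMR:cochars}. The second half of our proof
adapts the arguments given there.

\begin{thm}
\label{thm:conj}
Let $G$ be any smooth affine $k$-group, let $v\in V(k)$, let $S$ be a $k$-torus
fixing $v$ and set $L=C_G(S)$. Suppose $\lambda\in Y_k(L)$ and
$v'=\lim_{a\to0}\lambda(a)\cdot v$ exists and lies in $G(k_s)\cdot v$. Then
$v'\in U_\lambda(L)(k)\cdot v$.
\end{thm}

\begin{proof}
We first show that $v'\in U_\lambda(k_s)\cdot v$. If not, then by
Lemma~\ref{lem:separate} and Remark~\ref{rem:weil} we may assume that
$v'\notin U_\lambda(\ovl k)\cdot v$. Work over $\ovl k$. The set
$U_\lambda P_{-\lambda}\cdot v'$ is a $\lambda$-stable open neighbourhood of $v'$
in $G\cdot v'$. It contains $\lambda(a)\cdot v$ for some $a\neq0$, so it contains
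$v$. Thus $u^{-1}\cdot v\in P_{-\lambda}\cdot v'\subseteq V_{\lambda,\leq0}$ for
some $u\in U_\lambda$. But $u^{-1}\cdot v\in v'+V_{\lambda,>0}$, so
$u^{-1}\cdot v=v'$, a contradiction.

Hence $v=u\cdot v'$ with $u\in U_\lambda(k_s)$, and $u\cdot\lambda$ fixes $v$.
Let $H$ be the Zariski closure of the stabilizer of $v$ in $P_\lambda(k_s)$. This
is a smooth $k$-defined group containing $S$ and the image of $u\cdot\lambda$.
Choose a maximal $k$-torus $T$ of $H$ containing $S$, and an $H(k_s)$-conjugate
$\mu$ of $u\cdot\lambda$ that evaluates in $T$. The Galois conjugates of $\mu$
commute and are equivalent to $\lambda$, so they are equal. Thus $\mu\in Y_k(L)$,
and Lemma~\ref{lem:classes}(iii) gives $\mu=u_1\cdot\lambda$ with
$u_1\in U_\lambda(L)(k)$. The vector $u_1^{-1}\cdot v\in v'+V_{\lambda,>0}$ is
fixed by $\lambda$, so it equals $v'$.
\end{proof}

\begin{cor}
\label{cor:descent}
Let $G$, $v$, $S$ and $L$ be as in Theorem~\ref{thm:conj}, and let $k'/k$ be a
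separable algebraic extension. If $G(k')\cdot v$ is cocharacter-closed over $k'$,
then $L(k)\cdot v$ is cocharacter-closed over $k$. \qed
\end{cor}

\section{Averaging cocharacters}
\label{sec:average}

Throughout this section $G$ is connected, $S$ is a $k$-torus of $G$ and
$L=C_G(S)$. We identify $S$ with its image in $\ovl G$. Our goal is the following
result.

\begin{thm}
\label{thm:average}
Let $\nu\in Y_{k_s}(G)$, with Galois conjugates $\nu_1,\ldots,\nu_r$. Suppose
either that {\rm (a)} $S$ controls $\fr$, or that {\rm (b)} $\nu$ is $k$-defined
and $S$ controls $\fr/\fr^S$. Then there exists $\gamma\in Y_k(L,\QQ)$ such that
\begin{equation}
\label{eq:dominate}
m_\gamma(w)\geq\sum_{i=1}^r m_{\nu_i}(w)
\end{equation}
for every $G$-module $W$ over $k_s$ and every $w\in W^S$.
\end{thm}

\subsection{Optimal classes}

Fix a faithful $\ovl G$-module $E$ over $k$. Let $x\in Y_{k_s}(\ovl G)$ have
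weights $a_1>\cdots>a_n$ on $E\otimes k_s$, put $a_{n+1}=0$, and let $e_j$ span
the top exterior power of $(E\otimes k_s)_{x,\geq a_j}$. Then
\[
w_x=\bigotimes_{j=1}^n e_j^{\otimes(a_j-a_{j+1})}
\]
is a nonzero vector in a $\ovl G$-module. (The last exponent may be negative,
which is harmless as $e_n$ spans the line $\det E$.) Up to a scalar, $w_x$ depends
only on the class of $x$. Define
\[
(x,y)=m_y(w_x),
\]
and extend this to $\QQ$-cocharacters by positive homogeneity. The number $(x,y)$
depends only on the classes of $x$ and $y$, and it is invariant under
$\ovl G(k_s)$ and $\Gamma$. If $x$ and $y$ evaluate in a torus $T$, then
summation by parts gives
$(x,y)=\sum_\chi\langle x,\chi\rangle\langle y,\chi\rangle$, where $\chi$ runs
over the weights of $T$ on $E$ with multiplicity. So $(\ ,\ )$ is a positive
definite form on each $Y_{k_s}(T,\QQ)$. We write $\|x\|^2=(x,x)$.

The next lemma is a version with parameters of the optimization procedure of
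Kempf \cite{kempf} and Hesselink \cite{He}. For reductive groups and $\sigma=0$,
parts (ii) and (iii) are known from the work of Ramanan--Ramanathan \cite{RR} and
Totaro \cite{totaro}.

\begin{lem}
\label{lem:kempf}
Let $H$ be the centralizer of a $k_s$-torus in $\ovl G_{k_s}$, let $Z$ be a
central torus of $H$, and let $w$ be a nonzero vector in an $H$-module. For
$\sigma\in Y_{k_s}(Z,\QQ)$, consider the function
\[
y\longmapsto m_y(w)-\tfrac12\|y+\sigma\|^2
\]
on $Y_{k_s}(H,\QQ)$.
\begin{itemize}
\item[(i)] The function attains its maximum on exactly one equivalence class.
We call the members $y$ of this class \emph{optimal} for $(H,w,\sigma)$.
\item[(ii)] If $y$ is optimal, then $m_x(w)\leq(x,y+\sigma)$ for all
$x\in Y_{k_s}(H,\QQ)$.
\item[(iii)] Let $y$ be optimal and let $w'$ be the nonzero component of $w$ of
lowest $y$-weight. Then $m_x(w')\leq(x,y+\sigma)$ for all $x\in Y_{k_s}(H,\QQ)$
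that commute with $y$.
\item[(iv)] Put $p(\sigma)=y+\sigma$, where $y$ is optimal. Then $\|p(\sigma)\|$
is bounded independently of $\sigma$. For each character $\chi$ of $H$, the
function $\sigma\mapsto\langle p(\sigma),\chi\rangle$ is bounded and Lipschitz,
and its graph lies in the union of the graphs of finitely many affine functions
with rational coefficients.
\end{itemize}
\end{lem}

\begin{proof}
Let $T$ be a maximal torus of $H$. Use the form to regard characters of $T$ as
elements of $Y_{k_s}(T,\QQ)$, and let $\Pi_T$ be the convex hull of the weights
that occur in $w$. On $Y_{k_s}(T,\QQ)$ we have $m_y(w)=\min_{\xi\in\Pi_T}(\xi,y)$.
Let $p$ be the point of $\Pi_T$ nearest to $\sigma$. It is the orthogonal
projection of $\sigma$ onto the affine span of a face, so it is rational. Now
\[
m_y(w)-\tfrac12\|y+\sigma\|^2\leq(p,y)-\tfrac12\|y+\sigma\|^2 .
\]
The right-hand side has its unique maximum at $y=p-\sigma$. Equality holds there,
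because $(\xi-p,p-\sigma)\geq0$ for $\xi\in\Pi_T$. So $p-\sigma$ is the unique
maximizer in $Y_{k_s}(T,\QQ)$.

There are only finitely many pairs $(T,\Pi_T)$ up to $H(k_s)$-conjugacy, so a
global maximum exists. The function is constant on classes, and any two classes
have representatives in a common $T$. This proves (i).

For (ii), choose representatives of $x$ and $y$ in a common $T$ and note that
$y+\sigma=p\in\Pi_T$. For (iii), choose $T$ containing the images of $x$ and $y$.
Then $p$ lies in the face of $\Pi_T$ on which $(\cdot,y)$ is least, and this face
is the convex hull of the weights of $w'$.

For (iv), conjugation preserves norms and pairings with characters of $H$. So the
assertions about bounds and graphs follow from the finiteness of the set of
pairs $(T,\Pi_T)$ up to conjugacy. Given $\sigma$ and $\sigma'$, choose
representatives of both optimal classes in one torus $T$. Then $p(\sigma)$ and
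$p(\sigma')$ are the nearest points to $\sigma$ and $\sigma'$ in the same convex
set, so $\|p(\sigma)-p(\sigma')\|\leq\|\sigma-\sigma'\|$. The norm of $\chi|_T$ is
independent of $T$, and the Lipschitz property follows.
\end{proof}

\subsection{The weight inequality}

Let $\nu_1,\ldots,\nu_r$ be as in Theorem~\ref{thm:average}, and put
\[
w_0=w_{\ovl\nu_1}\otimes\cdots\otimes w_{\ovl\nu_r},
\qquad\text{so that}\qquad m_y(w_0)=\sum_i(\ovl\nu_i,y).
\]
We regard $w_0$ as a vector in a module for $\ovl L=C_{\ovl G}(S)$. The way we use
a second optimal class in the following proof is modelled on Totaro's proof of the
tensor product theorem for filtered vector spaces \cite{totaro}.

\begin{lem}
\label{lem:inequality}
Let $\sigma\in Y_k(S,\QQ)$ and $\gamma\in Y_k(L,\QQ)$. Suppose that $\ovl\gamma$
is optimal for $(\ovl L,w_0,\sigma)$ and that $\gamma$ is compatible with each
$\nu_i$. Then \eqref{eq:dominate} holds for all $W$ and all $w\in W^S$.
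\end{lem}

\begin{proof}
We work over $k_s$. Replacing the $\nu_i$ by equivalent cocharacters, we may
assume that they evaluate in $P_\gamma$. Let $M=L_{\ovl\gamma}(\ovl G)$, and let
$\nu_i'$ be the image of $\nu_i$ under the surjection $P_\gamma\to M$. By the
conjugacy of maximal tori of $P_{\ovl\gamma}$, we have
$\ovl\nu_i=u_i\cdot\nu_i'$ for some $u_i\in U_{\ovl\gamma}(k_s)$. So
$w_{\ovl\nu_i}$ is a multiple of $u_i\cdot w_{\nu_i'}$, and $w_{\nu_i'}$ is a
weight vector for $\ovl\gamma$. It follows that the component of $w_0$ of lowest
$\ovl\gamma$-weight is a multiple of $\bigotimes_iw_{\nu_i'}$.
Lemma~\ref{lem:kempf}(iii) now gives
\begin{equation}
\label{eq:first}
\sum_i(\nu_i',y)\leq(y,\ovl\gamma+\sigma)
\qquad\text{for all }y\in Y_{k_s}(M\cap\ovl L,\QQ).
\end{equation}

Let $0\neq w\in W^S$ and put $a=m_\gamma(w)$. Choose a composition series of the
$P_\gamma$-module $W_{\gamma,\geq a}/W_{\gamma,>a}$. Take the smallest term that
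contains the image of $w$, let $W'$ be its quotient by the preceding term, and
let $w'\neq0$ be the image of $w$ in $W'$. The kernel of $P_\gamma\to M$ is a
normal unipotent subgroup, so it acts trivially on the simple module $W'$. Thus
$W'$ is an $M$-module on which $\ovl\gamma$ has the single weight $a$. The vector
$w'$ is fixed by $S$, and $m_{\nu_i}(w)\leq m_{\nu_i'}(w')$ for all $i$.

Let $y$ be optimal for $(M,w',0)$. By uniqueness, $S(k_s)$ stabilizes the class of
$y$, so $S\subseteq P_y(M)$. By Lemma~\ref{lem:classes}(i) we may assume that $y$
centralizes $S$. Lemma~\ref{lem:kempf}(ii) and \eqref{eq:first} give
\[
\sum_im_{\nu_i}(w)\leq\sum_im_{\nu_i'}(w')\leq\sum_i(\nu_i',y)
\leq(y,\ovl\gamma+\sigma).
\]
Finally, $x=-(\ovl\gamma+\sigma)$ commutes with $y$ and $m_x(w')=-a$. Applying
Lemma~\ref{lem:kempf}(ii) to $x$, we get $(y,\ovl\gamma+\sigma)\leq a$.
\end{proof}

\subsection{Choice of the parameter}

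Lemma~\ref{lem:inequality} asks for a lift that both centralizes $S$ and is
compatible with the $\nu_i$. To find one we use our freedom to choose $\sigma$.

\begin{lem}
\label{lem:brouwer}
Let $\fn$ be an $L$-module over $k$ that is controlled by $S$. Then there exist
$\sigma\in Y_k(S,\QQ)$ and $\gamma_0\in Y_k(L,\QQ)$ such that $\ovl\gamma_0$ is
optimal for $(\ovl L,w_0,\sigma)$ and $\gamma_0$ has no negative weight on $\fn$.
\end{lem}

\begin{proof}
Let $\Omega$ be the set of weights of $A$ on $\fn$. Their restrictions to $S_d$
generate a rational polyhedral cone. Let $\Omega_0$ be the set of $\chi\in\Omega$
whose restriction lies in the largest linear subspace of this cone. There exists
$\mu\in Y_k(S_d)$ that is zero on $\Omega_0$ and positive on
$\Omega\setminus\Omega_0$.

There is also a combination $\theta=\sum_{\chi\in\Omega_0}n_\chi\chi$, with all
$n_\chi$ positive integers, that restricts to zero on $S_d$. By hypothesis
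$\theta=0$. If an integral combination $\eta$ of elements of $\Omega_0$ restricts
to zero on $S_d$, then adding a large multiple of $\theta$ makes its coefficients
positive, so $\eta=0$. Hence restriction to $S_d$ is injective on the span of
$\Omega_0$. Choose a basis $\chi_1,\ldots,\chi_s\in\Omega_0$ of this span, and
choose $\tau_1,\ldots,\tau_s\in Y_k(S_d,\QQ)$ with
$\langle\tau_i,\chi_j\rangle=\delta_{ij}$.

The $S_d$-weight space of $\fn$ for $\chi_j|_{S_d}$ is an $L$-submodule. By the
injectivity just proved, $\chi_j$ is the only weight of $A$ on it. Dividing its
determinant by its dimension, we obtain a rational multiple $\widetilde\chi_j$ of
a character of $L$ that restricts to $\chi_j$ on $A$. It factors through $\ovl L$.

Let $p(\sigma)$ be as in Lemma~\ref{lem:kempf}(iv) for $(\ovl L,w_0,\sigma)$. Fix
a positive integer $N$. For $t\in\QQ^s$, put
\[
\sigma(t)=\sum_jt_j\tau_j-N\mu,\qquad
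\Phi(t)=\bigl(\langle p(\sigma(t)),\widetilde\chi_j\rangle\bigr)_{1\leq j\leq s}.
\]
By Lemma~\ref{lem:kempf}(iv), $\Phi$ extends to a continuous map
$\RR^s\to\RR^s$ whose image lies in a closed ball independent of $N$. By
Brouwer's theorem, $\Phi$ has a fixed point.

We claim that $\Phi$ has a rational fixed point. Its graph lies in the union of
the graphs of finitely many distinct rational affine maps $\Phi_i$. Choose
finitely many rational affine hyperplanes outside which no two of the $\Phi_i$
agree. On each connected component of the complement, $\Phi$ coincides with a
single $\Phi_i$, and by continuity it does so on the closure. These closures
cover $\RR^s$. So the fixed point set is a non-empty finite union of rational
polyhedra, which proves the claim.

Let $t$ be a rational fixed point and put $\sigma=\sigma(t)$. The function
$y\mapsto m_y(w_0)$ is $\Gamma$-invariant, so the optimal class for
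$(\ovl L,w_0,\sigma)$ is $\Gamma$-stable. It has a $k$-defined member by
Lemma~\ref{lem:classes}(ii). Lift this to $\gamma_0\in Y_k(L,\QQ)$. Some
$L(k)$-conjugate $\gamma_1$ of $\gamma_0$ evaluates in $A$, and we can write
\[
\gamma_1=\beta-\sum_jt_j\tau_j+N\mu,
\]
where $\beta\in Y_k(A,\QQ)$ and $\ovl\beta$ is conjugate in $\ovl L$ to
$p(\sigma)$. Then $\langle\gamma_1,\chi_j\rangle=\Phi(t)_j-t_j=0$, so $\gamma_1$
is zero on $\Omega_0$. Both $\beta$ and $t$ are bounded independently of $N$. So
if $N$ is large enough, then $\gamma_1$ is positive on $\Omega\setminus\Omega_0$.
The weights of $\gamma_0$ on $\fn$ are those of $\gamma_1$, and the result
follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:average}]
In case (a), take $\sigma$ and $\gamma_0$ from Lemma~\ref{lem:brouwer} with
$\fn=\fr$. Then $F_{\gamma_0}=1$. By the two parts of Lemma~\ref{lem:lift},
applied over $k_s$, $\gamma_0$ is compatible with every $k_s$-cocharacter of $G$.
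So Lemma~\ref{lem:inequality} applies with $\gamma=\gamma_0$.

In case (b), we have $r=1$ and we take $\fn=\fr/\fr^S$. The connected group
$F_{\gamma_0}$ is normalized by $S$ and its Lie algebra lies in $\fr^S$, so
$F_{\gamma_0}\subseteq L$. Lemma~\ref{lem:lift} gives $z\in F_{\gamma_0}(k)$ such
that $\gamma=z\cdot\gamma_0$ is compatible with $\nu$. Then
$\gamma\in Y_k(L,\QQ)$ and $\ovl\gamma=\ovl\gamma_0$, so again
Lemma~\ref{lem:inequality} applies.
\end{proof}

\section{Proofs of the main results}
\label{sec:proofs}

We first combine the two preceding sections.

\begin{prop}
\label{prop:ascent}
Let $v\in V(k)$ be fixed by $S$. Let $\nu\in Y_{k_s}(G)$, and suppose that the
limit $v'$ of $v$ along $\nu$ exists and lies outside $G(k_s)\cdot v$. Suppose
either that $S$ controls $\fr$, or that $\nu$ is $k$-defined and $S$ controls
$\fr/\fr^S$. Then $v$ has a limit outside $G(k_s)\cdot v$ along some element of
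$Y_k(L)$.
\end{prop}

\begin{proof}
By Theorem~\ref{thm:conj}, a limit of $v$ that lies in $G(k_s)\cdot v$ lies in
$G^0(k_s)\cdot v$. So we may assume that $G$ is connected. By
Lemma~\ref{lem:separate} and Remark~\ref{rem:weil}, we may also assume that
$v'\notin G(\ovl k)\cdot v$.

The complement of $G(\ovl k)\cdot v$ in its closure is a closed, $G$-stable and
$\Gamma$-stable set that contains $v'$ but not $v$. It is therefore the zero set
of a $G$-stable ideal of $k[V]$. Choose a finite-dimensional submodule of this
ideal containing a function that is nonzero at $v$, and let $W$ be its dual.
Evaluation gives an equivariant $k$-morphism $\psi\colon V\to W$ with
$w:=\psi(v)\neq0$ and $\psi(v')=0$.

The vectors $v$ and $w$ are $k$-rational and fixed by $S$. Hence
$m_{\nu_i}(v)\geq0$ and $m_{\nu_i}(w)>0$ for every Galois conjugate $\nu_i$ of
$\nu$. Theorem~\ref{thm:average} gives, after clearing denominators, some
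$\gamma\in Y_k(L)$ with $m_\gamma(v)\geq0$ and $m_\gamma(w)>0$. The limit of $v$
along $\gamma$ exists and is killed by $\psi$, so it is not conjugate to $v$.
\end{proof}

For the converse implications we show that a hypersurface in $F_\lambda$ can be
encoded in the set of cocharacters destabilizing a point. Here $G$ need not be
connected. We still write $\ovl G=G/R$, and we apply
Section~\ref{subsec:quotient} to identity components.

\begin{prop}
\label{prop:encode}
Let $T$ be a maximal $k$-torus of $G$ containing $S$, and let
$\lambda\in Y_k(T)\setminus Y_k(S)$. Put $F=F_\lambda$, and let $0\neq f\in k[F]$
be invariant under conjugation by $S$. Then there exist a $G$-module $V$ over $k$
and an $S$-fixed point $v\in V(k)$ with the following properties.
\begin{itemize}
\item[(i)] If $z\in F(k_s)$ and $f(z)=0$, then the limit of $v$ along
$z\cdot\lambda$ exists and lies outside $G(\ovl k)\cdot v$.
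\item[(ii)] If $f$ has no zero in $(F\cap L)(k)$, then $L(k)\cdot v$ is
cocharacter-closed over $k$.
\end{itemize}
\end{prop}

\begin{proof}
A module for a closed subgroup is always a subquotient of a module for the whole
group, since restriction of regular functions is surjective. As $T$ embeds in
$\ovl G$ and is linearly reductive, every $T$-module embeds in a $\ovl G$-module.
We claim that every $FT$-module embeds in a $G$-module. Write the module as
$W_1/W_2$, where $W_2\subseteq W_1$ are $FT$-submodules of a $G$-module $W$. Then
$(W_1/W_2)\otimes\det W_2$ embeds in $\bigwedge^{1+\dim W_2}W$. The unipotent
group $F$ acts trivially on $\det W_2$. So we can cancel this factor by tensoring
with a line of the opposite $T$-weight in a $\ovl G$-module, and the claim
follows.

Let $T_1=S\IM(\lambda)$. Choose a $k$-character $\chi$ of $T$ that is zero on $S$
and has $n:=\langle\lambda,\chi\rangle>0$. We define $v=(v_1,v_2,v_3)$ as follows.
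\begin{itemize}
\item Take a faithful $\ovl G$-module $E'$ that contains, as $T$-submodules, the
trivial module and a faithful $T/T_1$-module. Let $v_1$ be a tuple forming a
$k$-basis of $\End(E')^{T_1}$, with $G$ acting by simultaneous conjugation.
\item Let $v_2$ be a nonzero $k$-vector of $T$-weight $\chi$ in a
$\ovl G$-module.
\item Let $FT$ act on $F$, with $F$ acting by left translation and $T$ by
conjugation. Twist the submodule of $k[F]$ generated by $f^n$ by the character
$-\chi$, and embed the result in a $G$-module. Let $v_3$ be the image of $f^n$.
\end{itemize}
All three components are fixed by $S$.

Since $F\subseteq U_{-\lambda}$, the weights of $\lambda$ on $k[F]$ are
non-negative integers, and the weight zero component of a function is its value
at $1$. For $z\in F(k_s)$ we have
$m_{z\cdot\lambda}(f^n)=m_\lambda(z^{-1}\cdot f^n)$ and
$(z^{-1}\cdot f)(1)=f(z)$. Therefore
\begin{equation}
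\label{eq:v3}
m_{z\cdot\lambda}(v_3)\geq0\ \text{ if }f(z)=0,\qquad
m_{z\cdot\lambda}(v_3)=-n\ \text{ if }f(z)\neq0.
\end{equation}
The cocharacter $z\cdot\lambda$ has the same image in $\ovl G$ as $\lambda$, so
it fixes $v_1$ and sends $v_2$ to $0$ in the limit. This proves (i).

For (ii), let $\nu\in Y_k(L)$ with $m_\nu(v)\geq0$. The span of the entries of
$v_1$ contains $\ovl T$, so $\ovl T\subseteq P_{\ovl\nu}$. By
Lemma~\ref{lem:classes}(i), $\ovl\nu$ is equivalent in $\ovl L$ to $\ovl\mu$ for
some $\mu\in Y_k(T)$. All weights of $T$ on $\End(E')^{T_1}$ are non-negative on
$\mu$. They are stable under negation and generate the character group of
$T/T_1$, so $\mu$ evaluates in $T_1$. Write $\mu=c\lambda+\sigma$ with $c\in\QQ$
and $\sigma\in Y_k(S,\QQ)$. Since $m_\mu(v_2)\geq0$, we have $c\geq0$.

Suppose $c>0$. Lemma~\ref{lem:lift}(ii), applied to $L^0$, gives
$z\in(F\cap L)(k)$ with $\nu-\sigma\sim c(z\cdot\lambda)$. As $f(z)\neq0$,
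\eqref{eq:v3} yields $m_\nu(v_3)=m_{\nu-\sigma}(v_3)=-cn<0$, a contradiction.
So $c=0$. Then $\nu-\sigma$ has trivial image in $\ovl G$, whence $\nu=\sigma$,
and $\nu$ fixes $v$.
\end{proof}

\begin{rem}
\label{rem:linear}
The variety $F=F_\lambda$ is $T$-equivariantly isomorphic over $k$ to
$\ff=\fr_{\lambda,<0}$. Indeed, the ideal $\mathfrak m$ of the identity is the
positive part of $k[F]$ for the grading given by $\lambda$. So a $T$-stable
complement to $\mathfrak m^2$ in $\mathfrak m$ generates $k[F]$, and it does so
freely because its dimension is $\dim F$. Under this isomorphism $F\cap L$
corresponds to $\ff^S$.
\end{rem}

\begin{lem}
\label{lem:failure}
Suppose $S$ does not control $\fr/\fr^S$. Then there exist a $G$-module $V$ over
$k$ and an $S$-fixed point $v\in V(k)$ such that $L(k)\cdot v$ is
cocharacter-closed over $k$, but $v$ has a limit outside $G(\ovl k)\cdot v$ along
some element of $Y_k(G)$.
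\end{lem}

\begin{proof}
Let $\Omega$ be the set of weights of $A$ on $\fr/\fr^S$. Consider the cone of
$(n_\chi)\in\RR_{\geq0}^\Omega$ such that $\sum n_\chi\chi$ is zero on $S_d$. By
hypothesis, $\sum n_\chi\chi$ is nonzero on one of its extreme rays. Let
$\chi_1,\ldots,\chi_s$ be the support of this ray, with positive integral
coefficients $n_1,\ldots,n_s$. Every point of the cone supported in
$\{\chi_1,\ldots,\chi_s\}$ lies on the ray. Hence no nontrivial non-negative
combination of the $\chi_i$ is zero, and there exists $\lambda\in Y_k(A)$ that is
negative on every $\chi_i$. Since $\sum n_i\chi_i$ is zero on $S_d$, we have
$\lambda\notin Y_k(S)$.

Let $T$ be a maximal $k$-torus containing $SA$, and identify $F=F_\lambda$ with
$\ff$. For each $i$, choose a weight of $T_{k_s}$ on $\ff\otimes k_s$ that is
nonzero on $S$ and restricts to $\chi_i$, and let $\Theta_i$ be its
$\Gamma$-orbit. Choose positive integers $c_i$ proportional to $n_i/|\Theta_i|$.
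The $k$-character $\sum_ic_i\sum_{\alpha\in\Theta_i}\alpha$ is zero on $S_d$.
As $S/S_d$ is anisotropic, it is zero on $S$.

The sum of the weight spaces for $\Theta_i$ is $k$-defined. Pick a nonzero
$k$-vector $z_i$ in it. Its weight components are Galois conjugate, so they are
all nonzero. Put $z=\sum_iz_i\in F(k)$. For $\alpha\in\bigcup_i\Theta_i$, choose
a linear form $l_\alpha$ on $\ff\otimes k_s$ that kills the other weight spaces
and has $l_\alpha(z)=1$. We can make these choices $\Gamma$-equivariantly, by
choosing one form in each orbit over the field of definition of its weight. Then
\[
f=1-\prod_i\prod_{\alpha\in\Theta_i}l_\alpha^{c_i}
\]
is an $S$-invariant element of $k[F]$. It vanishes at $z$ and is identically $1$
on $\ff^S$. Now apply Proposition~\ref{prop:encode}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:levi}]
Lemma~\ref{lem:failure} shows that (a) implies (b). Assume (b). We reduce to the
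case of a $k$-point as in \cite[Lem.~2.16]{GIT}. Write $v=\sum_ic_iv_i$, where
$v_i\in V(k)$ and the $c_i\in\ovl k$ are linearly independent over $k$. Since
$V^S$ is $k$-defined, $S$ fixes each $v_i$. The action of $G(k)$ and the weight
projections of $k$-cocharacters are $k$-linear, so replacing $v$ by the tuple
$(v_i)$ does not affect either condition in (a).

So let $v\in V(k)$. If $G(k)\cdot v$ is cocharacter-closed over $k$ then so is
$L(k)\cdot v$, by Corollary~\ref{cor:descent}. Otherwise, $v$ has a limit outside
$G(k)\cdot v$ along some $\nu\in Y_k(G)$. By Theorem~\ref{thm:conj}, applied with
the trivial torus, this limit lies outside $G(k_s)\cdot v$.
Proposition~\ref{prop:ascent} shows that $L(k)\cdot v$ is not cocharacter-closed
over $k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:galois}]
Proposition~\ref{prop:ascent} shows that (c) implies (b). Assume (b). If
$L(k)\cdot v$ is cocharacter-closed over $k$, then $G(k_s)\cdot v$ is
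cocharacter-closed over $k_s$. Corollary~\ref{cor:descent}, applied to $k_s/k'$
and the trivial torus, shows that $G(k')\cdot v$ is cocharacter-closed over $k'$.
The other half of (a) is Corollary~\ref{cor:descent} itself.

Now suppose that $k'\neq k$ and (c) fails. If $S$ does not control $\fr/\fr^S$,
then (a) fails by Lemma~\ref{lem:failure}. If it does, then $A$ must have a
nonzero weight on $\fr^S$. Choose $\lambda\in Y_k(A)$ negative on this weight,
and a maximal $k$-torus $T$ containing $SA$. Then $\lambda\notin Y_k(S)$, and
there is a nonzero $S$-invariant $k$-linear form $l$ on $\ff\cong F_\lambda$.
Let $h$ be the minimal polynomial over $k$ of an element of $k'\setminus k$. The
function $f=h(l)$ has a zero in $F_\lambda(k')$ and none in $F_\lambda(k)$. So
(a) fails, by Proposition~\ref{prop:encode}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:groups}]
The trivial torus controls $\fr$ if and only if $d(G)=0$, and in this case every
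$k$-torus $S$ controls both $\fr$ and $\fr/\fr^S$. Parts (i) and (iii) follow.

For (ii) we use two observations about a $k$-torus $T$. First, a nonzero
$k$-character of $T$ is nonzero on $T_d$. Second, a $\Gamma$-stable line in the
rational character space that is nonzero on a split subtorus is fixed pointwise
by $\Gamma$, because restriction is then injective on the line.

Suppose $d(G)\leq1$. Let $S$ be any $k$-torus and let $T$ be a maximal $k$-torus
containing $SA$. Over $k_s$, the torus $T$ is conjugate in $C_G(A)$ to a maximal
$k$-torus that contains a maximal $k$-split torus of $G$. So the weights of $T$
on $\fr$ that are nonzero on $A$ span a space $\ell$ of dimension at most one,
and $\Gamma$ acts trivially on $\ell$. If $\ell$ is zero on $S$, then $A$ acts
trivially on $\fr/\fr^S$. If not, then restriction to $S_d$ is injective on
$\ell$. In both cases $S$ controls $\fr/\fr^S$, and Theorem~\ref{thm:levi}
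applies.

Suppose $d(G)\geq2$, and let $T$ be as in the definition of $d(G)$. For
$\lambda\in Y_k(T)$, let $\Psi_\lambda$ be the set of weights of $T$ on $\fr$
that are negative on $\lambda$. We claim that some $\Psi_\lambda$ spans a space
of dimension at least two. Take $\lambda$ generic in $Y_k(T)$. If neither
$\Psi_\lambda$ nor $\Psi_{-\lambda}$ will do, then they span two distinct
$\Gamma$-fixed lines. So there are two weights with linearly independent
restrictions to $T_d$, and we can choose a new $\lambda$ negative on both. This
proves the claim.

For such a $\lambda$, let $\theta$ be the sum of the elements of $\Psi_\lambda$.
This is a nonzero $k$-character. Let $S$ be the largest subtorus of
$\ker\theta$; we may take $A=T_d$. The elements of $\Psi_\lambda$ that are not
multiples of $\theta$ occur in $\fr/\fr^S$, and there is at least one of them.
Their sum is a multiple of $\theta$, so it is zero on $S$, but it is negative on
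$\lambda$. Hence $S$ does not control $\fr/\fr^S$, and Levi ascent fails by
Lemma~\ref{lem:failure}.
\end{proof}

\section{Examples and applications}
\label{sec:examples}

\begin{exmp}
\label{ex:borel}
Let $k=\RR$ and let $G$ be the stabilizer in $\PGL_2$ of a real line $\ell_0$.
Then $d(G)=1$, so Levi ascent holds and Galois ascent fails. To see the failure
directly, let $G$ act by conjugation on $2\times2$ matrices, and let $v$ be a
real matrix without real eigenvalues. No nonzero real cocharacter has a limit at
$v$, so $G(\RR)\cdot v$ is cocharacter-closed. Over $\CC$, let $\ell$ be an
eigenline of $v$. Then $v$ has a limit along a nonzero cocharacter of the torus
fixing $\ell$ and $\ell_0$. This limit preserves $\ell_0$, so it is not
$G(\CC)$-conjugate to $v$.
\end{exmp}

\begin{exmp}
\label{ex:motions}
Suppose the characteristic is not $2$. Let $W$ be a non-degenerate quadratic
space over $k$ of dimension at least $3$ and Witt index $i$, and let
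$G=\SO(W)\ltimes W$. The weights on $\fr=W$ that are nonzero on a maximal split
torus are $\pm\epsilon_1,\ldots,\pm\epsilon_i$, so $d(G)=i$. Over $\RR$, both
kinds of ascent hold for the Euclidean groups, only Levi ascent holds for the
Poincar\'e groups, and both fail in all other signatures.

When $i\geq2$ the answer depends on the torus. Suppose $W$ is a sum of $i$
hyperbolic planes. If $S$ is the special orthogonal group of the first plane,
then the weights on $\fr/\fr^S$ are $\pm\epsilon_1$, and Levi ascent holds. If
$S$ is the one-dimensional split torus acting diagonally on the first two planes,
then $\epsilon_1+(-\epsilon_2)$ is zero on $S$, and Levi ascent fails. In
particular, \cite[Thm.~5.4(ii)]{BHMR:cochars} on split tori does not extend to
all smooth affine groups.
\end{exmp}

Finally, we remove the connectedness hypothesis from
\cite[Thm.~1.4]{BHMR:buildings}, to which we refer for the terminology.

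\begin{cor}
\label{cor:gcr}
Suppose $G^0$ is reductive. Let $H$ be a subgroup of $G$ centralized by a
$k$-torus $S$, and set $L=C_G(S)$. Then $G$-complete reducibility of $H$ over $k$
is equivalent to $L$-complete reducibility of $H$ over $k$.
\end{cor}

\begin{proof}
Let $\mathbf h\in H^n$ be a generic tuple for $H$. By
\cite[Thm.~9.3]{BHMR:cochars}, the two conditions say that $G(k)\cdot\mathbf h$
and $L(k)\cdot\mathbf h$, respectively, are cocharacter-closed over $k$. Since
$S$ fixes $\mathbf h$ and $\fr=0$, Theorem~\ref{thm:levi} applies.
\end{proof}

\end{document}
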